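# Lifetime of Electrons in the Protected Spin Subband of a Quantum Wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a single-mode wire with zero-field spin splitting, pair collisions cannot relax a low-energy electron in the slower spin branch at zero temperature. We calculate the lifetime that remains. It is set by three-electron collisions in which forward scattering assists one backscattering event. For weak interactions the rate is cubic in the excitation energy, with a closed-form coefficient. To leading order in backscattering we also sum all orders in the forward interaction, and obtain both the exponent and the prefactor. For small splitting the exponent falls from 3 to 2 as the interaction grows. Holes in the slow branch cannot decay in collisions of any order.

---

We determine how far spin splitting can suppress electron–electron scattering in a single-mode wire. For a given direction of motion, the two spin subbands have different Fermi velocities $u<v$. We show that at zero temperature and weak coupling a slow electron of small energy $\varepsilon$ decays at the rate ($\hbar=1$)

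$$
\frac1\tau=\frac{5\,g^2\delta^2\,\varepsilon^3}{16\pi\, m^2u^4\,(v^2-u^2)},\qquad
\delta=\frac1{2\pi}\left[\frac{U}{v-u}+\frac{U}{2u}-\frac{U-g}{u+v}\right]. \tag{1}
$$

Here $U=V(0)$ and $g=V(2k_F)$ are Fourier components of the interaction, and $m>0$ is the curvature mass at the slow Fermi point. We then remove the restriction to weak $U$. To leading order in $g$ the rate is a power law $\varepsilon^\nu$, whose exponent and prefactor are given in Eqs. (11) and (15).

Fasol and Sakaki [1] found numerically that spin splitting strongly suppresses forward pair scattering in one subband, and predicted very long scattering lengths. The closest later work is by DeGottardi and Matveev [2], who solved the pair problem for a two-channel gas with the same kinematics. They found that a fast particle decays at the rate

$$
\frac1{\tau_{\rm fast}}=\frac{g^2(v-u)\,\varepsilon}{4\pi\,uv\,(u+v)}, \tag{2}
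$$

whereas the pair rate of a slow particle vanishes exponentially as $T\to0$. At low energy the protected branch is thus the slow one, and pair scattering leaves its lifetime undetermined. Three-particle collisions [3] give a rate $\propto\varepsilon^8$ in spinless wires [4,5] and $\propto\varepsilon^2$ for weakly interacting electrons with equal spin velocities [6]. Cubic rates are known for the fast charge mode, which emits slower spin excitations [7]. Collisions in spin-orbit wires have also been studied as corrections to the conductance [8]. To our knowledge, the backscattering-assisted decay of the slowest branch has not been calculated.

First, we identify the allowed collisions. As in Ref. [1], the interaction conserves the subband label, and time reversal gives $E_\uparrow(k)=E_\downarrow(-k)$. We take $V(q)$ even and smooth, as for a short-range interaction, and $U>0$. There are four branches:

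| $j$ | subband | velocity $v_j$ | $w_j=\lvert v_j-u\rvert$ | $\eta_j$ | $U_j$ |
|---|---|---|---|---|---|
| 0 | ↑ | $u$ | 0 | −1 | |
| 1 | ↓ | $v$ | $v-u$ | +1 | $U$ |
| 2 | ↓ | $-u$ | $2u$ | −1 | $U$ |
| 3 | ↑ | $-v$ | $v+u$ | +1 | $U-g$ |

$U_j$ is the forward coupling of branch $j$ to branch 0, including exchange. Backscattering, $(0,2)\to(1,3)$, has amplitude $g$ and changes the populations $N_j$ by $\eta_j$.

The two Fermi points of either subband are $2k_F$ apart. Spin conservation requires $\Delta N_0+\Delta N_3=\Delta N_1+\Delta N_2=0$. At low energy, momentum conservation then requires $2k_F(\Delta N_0+\Delta N_1)=0$. Every collision therefore has $\Delta N_j=\ell\,\eta_j$ with integer $\ell$, and we may measure all momenta from the Fermi points.

A slow hole of small momentum $\kappa$ cannot decay. Its energy $\varepsilon_h(\kappa)=u\kappa-\kappa^2/2m+\dots$ is increasing and strictly concave, and any excitation of small momentum $\pm k$ costs at least $\varepsilon_h(k)$. A final state with several excitations has $\sum k_i\ge\kappa$, so its energy is at least $\sum\varepsilon_h(k_i)>\varepsilon_h(\sum k_i)\ge\varepsilon_h(\kappa)$. This extends the argument of Ref. [4] to four branches and holds for any number of colliding electrons. For $m<0$, electrons and holes exchange roles throughout.

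Now take an electron on branch 0 with momentum $p=\varepsilon/u\ll p_0=m(v-u)$, and consider the conserved quantity $K=E-uP$. On branch 0, an electron contributes $k^2/2m$ to $K$ and a hole contributes $-\kappa^2/2m$. An excitation of momentum $\pm k$ on a branch $j\ge1$ contributes $w_jk>0$. Conservation of $K$ has three consequences.

1. Excitations on branches 1–3 are *soft*, with momenta $O(p^2/p_0)$. Branch 0 must keep nearly all of the momentum.
2. It cannot do so with a single electron. Giving up momentum $Q$ releases at most $p|Q|/m$, while the other branches need at least $|Q|\min_{j\ge1}w_j$.
3. Several excitations on branch 0 alone cannot conserve $K$. Their momenta add up to $p$, so their squares add up to less than $p^2$.

These conditions exclude all pair collisions. For three-electron collisions, which leave three electrons and two holes, they allow just three classes. In each, branch 0 releases an amount $\omega$ of $K$ to the soft excitations.

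| class | $\ell$ | left on branch 0 | soft excitations | $m\omega$ |
|---|---|---|---|---|
| A | +1 | electron $p-\kappa$, hole $\kappa$ | electrons on 1 and 3, hole on 2 | $p\kappa$ |
| B | −1 | electrons $p_1$, $p_2$ | holes on 1 and 3, electron on 2 | $p_1p_2$ |
| C | 0 | electrons $p_1$, $p_2$, hole $\kappa$ | one pair | $(p-p_1)(p-p_2)$ |

The reason for the cubic law is as follows. Classes A and B have little phase space, of order $p^5$. However, forward scattering off the legs of the backscattering vertex gives an amplitude of order $1/p$. These poles do not cancel, because backscattering moves electrons between branches of different velocity.

To obtain the coefficient, we evaluate the second-order amplitude $M/L^2$, where $L$ is the length of the wire. It is a sum of nine terms [3], each a product of two antisymmetrized vertices divided by one energy denominator. Particle and hole time orderings combine, so the virtual state carries no occupation factor.

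In class A, one electron on branch 0 is backscattered. The other transfers a momentum $q$ to a leg of the backscattering vertex. For a leg $j\ge1$, the denominator is $(u-v_j)q$ if the leg is incoming and $(v_j-u)q$ if it is outgoing, with relative corrections $O(p/p_0)$. The three legs give

$$
g\sum_{j=1}^3\frac{\eta_jU_j}{(v_j-u)\,q}=\frac{2\pi\delta\,g}{q}. \tag{3}
$$

If the hot electron is the one scattered forward, then $q=\kappa$. If it is the electron from the Fermi sea, then $q=-p$, and the term carries an exchange sign. In class B the backscattering is reversed, and $q=p_2$ or $q=p_1$. Up to an overall sign,

$$
M_A=2\pi\delta g\left(\frac1\kappa+\frac1p\right)=\frac{2\pi\delta g\,(p+\kappa)}{m\omega},\qquad
M_B=2\pi\delta g\left(\frac1{p_2}-\frac1{p_1}\right)=\frac{2\pi\delta g\,(p_1-p_2)}{m\omega}. \tag{4}
$$

This accounts for six of the nine terms. One more vanishes by spin conservation, and one is bounded because its virtual state lies far from the Fermi level. The last contains a collision within branch 0, with vertex $V(q)-V(q')=O(p^2)$ and denominator $\pm\omega$. The omitted terms are therefore $O(p^2/\omega)$, one power of $p$ smaller than Eq. (4).

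In class C the whole amplitude is $O(p^2/\omega)$. Terms with a collision inside branch 0 obey the estimate just given. In the other singular terms, both branch-0 electrons scatter off the soft electron, transferring $q_1$ and $q_2$. The two orderings have denominators $D_a\simeq(u-v_j)q_a$. Energy conservation gives $D_1+D_2\simeq q_1q_2/m_j$, where $m_j$ is the curvature mass of branch $j$. Hence $1/D_1+1/D_2$ is bounded, and the momentum dependence of the vertices adds only bounded terms. A soft pair has a density of states proportional to $\omega$, so class C contributes at most a constant times

$$
p^4\int_{p_1+p_2<p}\frac{dp_1\,dp_2}{(p-p_1)(p-p_2)}=\frac{\pi^2}{6}\,p^4 . \tag{5}
$$

In classes A and B, integration over the three soft momenta gives $\omega^2/2w_1w_2w_3$. This cancels the factor $1/\omega^2$ in $|M|^2$. The golden rule, with a factor $\tfrac12$ for the identical electrons in class B, gives

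$$
\frac1\tau=\frac{\delta^2g^2}{4\pi m^2w_1w_2w_3}\left[\int_0^p(p+\kappa)^2\,d\kappa+\frac12\int_0^p(2p_1-p)^2\,dp_1\right]+O(p^4). \tag{6}
$$

The bracket equals $(\tfrac73+\tfrac16)p^3=\tfrac52p^3$, and $w_1w_2w_3=2u(v^2-u^2)$. This establishes Eq. (1).

The expansion parameter $\delta$ need not be small in a real wire, since $v-u$ is often small. We therefore treat $U$ to all orders, keeping $g$ to leading order. In terms of the branch densities $\rho_j$, the energy density at $g=0$ is $\pi\sum|v_j|\rho_j^2+\tfrac12U(\sum\rho_j)^2$, a two-velocity Luttinger liquid [9]. A normal mode of velocity $c$ has components $e_j\propto{\rm sgn}(v_j)/(c-v_j)$, normalized by $|\sum{\rm sgn}(v_j)e_j^2|=1$. The velocities are the roots $\pm c_s,\pm c_f$ of

$$
\frac{u}{c^2-u^2}+\frac{v}{c^2-v^2}=\frac\pi U,\qquad u<c_s<v<c_f . \tag{7}
$$

Backscattering changes the charge of a mode by $\sum{\rm sgn}(v_j)e_j\eta_j$. The square of this change is

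$$
f(c)=\frac{c\,(v^2-u^2)^2}{u(c^2-v^2)^2+v(c^2-u^2)^2},\qquad \alpha^2\equiv f(c_s),\quad\beta^2\equiv f(c_f). \tag{8}
$$

The scaling dimension of the backscattering operator is $\Delta=\alpha^2+\beta^2$. To find it, evaluate the energy form on the vector $\eta_j$, and its inverse on ${\rm sgn}(v_j)\eta_j$, in both bases. The coupling $U$ drops out because $\sum\eta_j=\sum\eta_j/v_j=0$. This gives $\alpha^2c_s+\beta^2c_f=u+v$ and $\alpha^2/c_s+\beta^2/c_f=1/u+1/v$. Together with Eq. (7), these yield

$$
\Delta=(u+v)\left[uv+\frac{(v-u)^2}{(1+\theta)^2}\right]^{-1/2},\qquad\theta^2=1+\frac{U(u+v)}{\pi uv}. \tag{9}
$$

Thus $2<\Delta<(u+v)/\sqrt{uv}$. Equation (7) also implies $u(v^2-c_s^2)>v(c_s^2-u^2)$, and hence $\alpha^2>1$. We assume that $\alpha$ is not an integer, which is guaranteed for $v<13u$.

We include curvature through the standard low-energy Hamiltonian of the nonlinear Luttinger liquid [10], which we take as given. The slow right-moving mode becomes a gas of free fermionic quasiparticles with dispersion $c_sk+k^2/2m^*$, where $1/m^*=\sum e_j^3/m_j$. We assume $1/m^*\neq0$ and choose the sign of $e_j$ so that $m^*>0$. Cubic terms coupling different modes are off resonance and give corrections that vanish with $p$. The other three modes are soft and may be treated as linear.

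The backscattering Hamiltonian is

$$
H_b=\frac{g\,\Lambda^{2-\Delta}}{(2\pi)^2}\int dx\prod_{j=0}^3\left(\frac{2\pi}L\right)^{\alpha_j^2/2}\mathcal V_{\alpha_j}(x)+{\rm h.c.} \tag{10}
$$

Here $\alpha_j^2=(\alpha^2,\beta^2,\alpha^2,\beta^2)$, and $\mathcal V_\alpha$ is the normal-ordered exponential of a chiral boson field. The momentum $\Lambda$ is the cutoff at which $g$ is defined. At $U=0$, Eq. (10) is the product of four electron fields.

States of a chiral mode are labelled by Young diagrams $\lambda=(\lambda_1,\lambda_2,\dots)$, with momentum $2\pi|\lambda|/L$. Define

$$
h_n(z)=\frac{z(z+1)\cdots(z+n-1)}{n!},\qquad S_\lambda(z)=\prod_{(i,j)\in\lambda}\frac{z+j-i}{{\rm hook}(i,j)} .
$$

We use the standard identities [11]

$$
\langle\lambda|\mathcal V_\alpha|\emptyset\rangle=S_\lambda(\alpha),\qquad
\langle\emptyset|\mathcal V_\alpha|(n)\rangle=h_n(-\alpha),\qquad
\sum_{|\lambda|=n}S_\lambda(z)^2=h_n(z^2),
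$$

and the asymptotic form $h_n(z)\simeq n^{z-1}/\Gamma(z)$.

Each soft mode is therefore excited with weight $k^{\alpha_j^2-1}dk/\Gamma(\alpha_j^2)$. Integrating over the three modes at fixed $\omega$ gives

$$
\frac{\omega^{\mu-1}}{\Gamma(\mu)\,(2c_s)^{\alpha^2}(c_f^2-c_s^2)^{\beta^2}},\qquad\mu=\alpha^2+2\beta^2 .
$$

The hot quasiparticle is the one-row diagram $(n)$, with $n=pL/2\pi$. The soft modes take only a fraction $O(p)$ of the momentum that it loses, so we may set $|\lambda|=n$ in the final state. Let $\hat a_i$ and $\hat b_i$ be the half-integer momenta of the particles and holes of $\lambda$. Then $\omega=(2\pi/L)^2d_\lambda/m^*$, where

$$
d_\lambda=\tfrac12\Big[n(n-1)-\sum_i(\hat a_i^2-\hat b_i^2)\Big].
$$

The golden rule for the two terms of Eq. (10) becomes

$$
\frac1\tau=\frac{g^2\Lambda^{4-2\Delta}\,[A(\alpha)+A(-\alpha)]\;p^{\nu}}{2\pi\,\Gamma(\mu)\,(m^*)^{\mu-1}(2c_s)^{\alpha^2}(c_f^2-c_s^2)^{\beta^2}},\qquad\nu=3\alpha^2+4\beta^2-4, \tag{11}
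$$

with $p=\varepsilon/c_s$ and

$$
A(\alpha)=\lim_{n\to\infty}n^{2-\alpha^2}\sum_{|\lambda|=n}\big|\langle\lambda|\mathcal V_\alpha|(n)\rangle\big|^2\left(\frac{d_\lambda}{n^2}\right)^{\mu-1}. \tag{12}
$$

This sum includes any number of particle–hole pairs. For $\nu$ to be the true exponent, the limit must exist and be finite and nonzero. We now prove this for either sign of $\alpha$.

The operator $\mathcal V_\alpha$ shifts all one-particle momenta by $2\pi\alpha/L$. Its matrix elements are therefore proportional to Cauchy determinants $\det[1/(X_i-Y_j)]$ [12]. Here $X_i=\lambda_i-i+\alpha$, $Y_1=n-1$, and $Y_j=-j$ for $j\ge2$. In the Cauchy product, the only factor that involves both $\lambda$ and $n$ is $\prod_i(X_i-Y_1)^{-1}$. Normalizing with the known elements at $n=0$ and at $\lambda=\emptyset$ gives

$$
\langle\lambda|\mathcal V_\alpha|(n)\rangle=h_n(-\alpha)\,S_\lambda(\alpha)\,R_\lambda\prod_i\frac{\alpha+1+\lambda_i-i}{\alpha+1-i}=h_n(-\alpha)\,S_\lambda(z)\,R_\lambda, \tag{13}
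$$

where $z=\alpha+1$ and

$$
R_\lambda=\prod_i\frac{n-\alpha-1+i}{n-\alpha-1+i-\lambda_i}=\prod_i\frac{n-\alpha-\frac12+\hat b_i}{n-\alpha-\frac12-\hat a_i}.
$$

The sum in Eq. (12) is thus $h_n(-\alpha)^2h_n(z^2)$ times the average of $R_\lambda^2(d_\lambda/n^2)^{\mu-1}$ over the probability distribution

$$
P_n(\lambda)=S_\lambda(z)^2/h_n(z^2).
$$

The factor in front behaves as $n^{\alpha^2-2}/[\Gamma(-\alpha)^2\Gamma(z^2)]$, which cancels the explicit power of $n$.

The distribution $P_n$ is the $z$-measure on partitions with equal parameters. We use the following theorem [13]. For real noninteger $z$, the law of the decreasing sequences $a_i=\hat a_i/n$ and $b_i=\hat b_i/n$ converges weakly to a probability measure $P_z$ on the simplex $\sum(a_i+b_i)\le1$, taken with the product topology.

On any region $a_1\le1-\zeta$, the quantities $R_\lambda$ and $d_\lambda/n^2$ converge uniformly to the continuous functions

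$$
G=e^{1-\sum(a_i+b_i)}\prod_i\frac{1+b_i}{1-a_i},\qquad \xi=\tfrac12\Big(1-\sum a_i^2+\sum b_i^2\Big).
$$

It remains to control collisions with small momentum loss, $r\equiv n-\lambda_1\le\zeta n$, where $\zeta<\tfrac12$. Three bounds suffice, with constants $C$ independent of $n$ and $r$.

1. The first row contributes $(n-\alpha)/(r-\alpha)$ to $R_\lambda$. The other rows have $\lambda_i\le n/2$, and for large $n$ their product is below $e^3$. Hence $|R_\lambda|\le Cn/(r+1)$.
2. The quantity $d_\lambda$ is the decrease in the sum of $j-i$ over all boxes. It is largest when the $r$ displaced boxes form a column, so $0\le d_\lambda\le nr$.
3. Let $\bar\lambda$ be $\lambda$ without its first row. The lower boxes contribute exactly $S_{\bar\lambda}(\alpha)$ to $S_\lambda(z)$. The hooks of the first row are at least as long as those of an isolated row. Hence $|S_\lambda(z)|\le|h_{n-r}(z)\,S_{\bar\lambda}(\alpha)|$.

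Summing the square of the third bound over $\bar\lambda$ gives

$$
P_n(n-\lambda_1=r)\le\frac{h_{n-r}(z)^2\,h_r(\alpha^2)}{h_n(z^2)}\le C\,n^{-\alpha^2}(r+1)^{\alpha^2-1}. \tag{14}
$$

With the first two bounds, the region $r\le\zeta n$ contributes at most $C\zeta^{\alpha^2+\mu-3}=C\zeta^{2\Delta-3}$ to the average. Since $\Delta>2$, this vanishes as $\zeta\to0$. The limit therefore exists and is finite:

$$
A(\alpha)=\frac{1}{\Gamma(-\alpha)^2\,\Gamma\big((\alpha+1)^2\big)}\int G^2\,\xi^{\mu-1}\,dP_{\alpha+1}. \tag{15}
$$

Equation (14) also shows that $P_z$ has no weight at $a_1=1$. Elsewhere $G\ge1$ and $\xi>0$, so $A(\alpha)>0$. This completes the proof.

The weak-coupling limit gives an independent check. There $|\alpha|\simeq1+\delta$ and $\mu\to3$.

- For $\alpha\to-1$, $P_z$ is uniform on single pairs, $a_1+b_1=1$, where $G\xi=1+b_1$. The Gamma functions give $\delta^2$, so $A=7\delta^2/3$.
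- For $\alpha\to+1$, $P_z$ is supported on two particles, $a_1+a_2=1$, where $G\xi=1$. The Gamma functions give $A=\delta^2/6$.

These are the two terms of Eq. (6), and Eq. (11) reduces to Eq. (1) with the same coefficient.

For small splitting, $v-u\ll v$, we have $\Delta\simeq2$ and $\nu\simeq4-\alpha^2$. Solving Eqs. (7) and (8) in this limit gives

$$
\nu=3-\frac{U}{\sqrt{U^2+\pi^2(v-u)^2}}+O\!\left(\frac{v-u}{v}\right). \tag{16}
$$

The exponent falls from 3 to 2 as the interaction turns the two spin branches into spin and charge modes.

Both results are leading terms in $g$, which limits their range at the lowest energies. At second order, backscattering shifts the energy of a slow electron by $(g/2\pi)^2[I(-p)-I(p)]$, where

$$
I(P)=\int_{0<k_j<\Lambda}\frac{\delta(P-k_1+k_2+k_3)}{w_1k_1+w_2k_2+w_3k_3}\,d^3k .
$$

To logarithmic accuracy, $I'(P)=-w_1\ln(\Lambda/|P|)/[(w_1+w_2)(w_1+w_3)]$. The curvature of this shift must be small compared with $1/m$. The weak-coupling window is therefore

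$$
\frac{(g/2\pi)^2}{v(u+v)}\ll\frac{\varepsilon}{\varepsilon_0}\ll1,\qquad\varepsilon_0=mu(v-u). \tag{17}
$$

For general $U$ the shift scales as $g^2p^{2\Delta-3}$, so the lower limit again vanishes with $g$. We make no claim below that limit.

Two further qualifications apply. Equation (11) omits collisions without backscattering, which are bounded by Eq. (5) at weak coupling and scale as $p^8$ in a spinless liquid at any coupling [5]. Also, all our results are for $T=0$. Thermal forward scattering causes additional dephasing [14].

The results have several consequences for experiment. For a cubic splitting $\pm\gamma k^3$, the velocity difference is $v-u\simeq4|\gamma|k_F^2$, so $\varepsilon_0$ is about twice the splitting at the Fermi level. At weak coupling, Eqs. (1) and (2) give

$$
\frac{\tau_{\rm fast}}{\tau}=\frac{5v}{4u}\,\delta^2\left(\frac{\varepsilon}{\varepsilon_0}\right)^2 . \tag{18}
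$$

The spin selectivity thus improves as a power of the energy, but it stays finite as the wire is cooled. The residual collisions relax energy efficiently. By Eq. (6), a fraction $14/15$ of them belong to class A, and the most energetic outgoing electron has lost on average $23/40$ of the initial energy. Slow holes have no such channel, so momentum-resolved tunneling [15] should show an electron–hole asymmetry within the slow branch. The derivation of Eq. (6) uses only the four branches and their couplings. It therefore also gives the slow-channel lifetime for the gas of Ref. [2] at generic Fermi momenta, with that model's values of $g$ and $U_j$.

In summary, the spin subband that is protected from pair scattering decays at zero temperature through backscattering assisted by forward scattering. The rate is cubic in energy at weak coupling, five powers larger than in a spinless wire. To leading order in backscattering, its exponent and prefactor are given at any forward coupling by Eqs. (11) and (15).

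---

[1] G. Fasol and H. Sakaki, Phys. Rev. Lett. **70**, 3643 (1993).

[2] W. DeGottardi and K. A. Matveev, "Equilibration of quasi-one-dimensional Fermi gases," arXiv:1904.07389 (2019), Eqs. (17) and (18).

[3] A. M. Lunde, K. Flensberg, and L. I. Glazman, Phys. Rev. B **75**, 245418 (2007).

[4] M. Khodas, M. Pustilnik, A. Kamenev, and L. I. Glazman, Phys. Rev. B **76**, 155402 (2007).

[5] K. A. Matveev and A. Furusaki, Phys. Rev. Lett. **111**, 256401 (2013).

[6] T. Karzig, L. I. Glazman, and F. von Oppen, Phys. Rev. Lett. **105**, 226407 (2010).

[7] T. L. Schmidt, A. Imambekov, and L. I. Glazman, Phys. Rev. B **82**, 245104 (2010); R. G. Pereira and E. Sela, Phys. Rev. B **82**, 115324 (2010).

[8] T. L. Schmidt, Phys. Rev. B **88**, 235429 (2013); for a review see A. Levchenko and T. Micklitz, arXiv:2101.08737.

[9] A. V. Moroz, K. V. Samokhin, and C. H. W. Barnes, Phys. Rev. B **62**, 16900 (2000).

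[10] A. V. Rozhkov, Eur. Phys. J. B **47**, 193 (2005); A. Imambekov, T. L. Schmidt, and L. I. Glazman, Rev. Mod. Phys. **84**, 1253 (2012).

[11] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Chap. I.

[12] A. Shashi, L. I. Glazman, J.-S. Caux, and A. Imambekov, Phys. Rev. B **84**, 045408 (2011); K. K. Kozlowski and J.-M. Maillet, J. Phys. A **48**, 484004 (2015).

[13] S. Kerov, G. Olshanski, and A. Vershik, Invent. Math. **158**, 551 (2004); A. Borodin and G. Olshanski, Eur. J. Combin. **26**, 795 (2005); G. Olshanski, arXiv:0902.3395, Theorem 9.4, with Jack parameter 1.

[14] K. Le Hur, Phys. Rev. B **74**, 165104 (2006).

[15] G. Barak *et al.*, Nature Phys. **6**, 489 (2010).
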